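# A short proof of the Rémy–Trojan theorem on Martin compactifications of affine buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rémy and Trojan identified the Martin compactifications of isotropic finite range random walks on affine buildings. Their proof rests on Trojan's asymptotics for heat kernels and Green functions, and on the theory of affine buildings at infinity. We prove their theorem in full without either. The behaviour near the walls of the Weyl chamber, previously the main analytic difficulty, is handled by dividing a convergent family of anti-invariant holomorphic functions by a product of roots.

## 1. Introduction

### The theorem

Let $X$ be a thick, regular, locally finite affine building, irreducible as in [RT], with dimension $r$ and parameters $q_0,\dots,q_r$. Its root system $\Phi$ is chosen as in [P2, RT]. It is reduced unless $X$ has type $\tilde C_r$ (including $\tilde A_1$) and $q_0\ne q_r$, in which case $\Phi=BC_r$.

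Let $V_s$ be the set of special vertices and $V_g$ the set of good vertices. If $\Phi$ is reduced, then $V_g=V_s$. Otherwise $V_s=V_g\sqcup V'$, where $V_g$ and $V'$ consist of the vertices of types $0$ and $r$. Fix $o\in V_g$, and let $\sigma$ be the vector distance. A kernel on $V_g$ is *isotropic* if it depends only on $\sigma(x,y)$.

For $V=V_g$ or $V_s$, the following compactifications are the closures of the images of the indicated maps.

- **Combinatorial** [CL]: $y\mapsto (D_x(y))_x$, where $x$ runs over all vertices and the simplex $D_x(y)$ is the projection of $y$ to the star of $x$.
- **Furstenberg:** $y\mapsto\nu_y$, the harmonic measure on the space $\Omega$ of chambers at infinity, in the weak-$*$ topology.
- **Gromov:** $y\mapsto d(\cdot,y)-d(o,y)$, with pointwise convergence.
- **Martin:** $y\mapsto K_\zeta(\cdot,y)=G_\zeta(\cdot,y)/G_\zeta(o,y)$, with pointwise convergence. Here $A$ is the transition operator of a walk on $V$, $\varrho$ is its spectral radius on $\ell^2(V)$, $\zeta\ge\varrho$, and $G_\zeta=\sum_k\zeta^{-k}A^k$.

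The *join* of two compactifications is the closure of $V$ in their product. Two compactifications are *isomorphic* if the identity of $V$ extends to a homeomorphism between them.

**Theorem** (Rémy–Trojan [RT]).

(i) *Consider an isotropic irreducible finite range random walk on $V_g$. For $\zeta=\varrho$, the Martin compactification is isomorphic to the combinatorial and to the Furstenberg compactification. For $\zeta>\varrho$, it is isomorphic to the join of either of these with the Gromov compactification.*

(ii) *If $\Phi=BC_r$, the same holds on $V_s$ for the simple random walk along the edges of $X$ that join special vertices.*

*All these isomorphisms are $\operatorname{Aut}(X)$-equivariant.*

The walk in (ii) is the isotropic walk constructed in the appendix of [RT].

Equivariance is automatic, because $V$ is dense. The group $\operatorname{Aut}(X)$ acts on the first three compactifications, so the isomorphisms extend its action on $V$ to the Martin compactification. For automorphisms that preserve the walk, this is the usual projective action on functions.

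To obtain the isomorphisms we use the following remark. Suppose that every sequence in $V$ that converges in a compactification $Y$ also converges in $Y'$, and that the second limit determines the first. Then the induced map $Y\to Y'$ is a continuous bijection of compact metric spaces, hence an isomorphism.

### Previous work

The analogue for symmetric spaces is due to Guivarc'h, Ji and Taylor [GJT], who raised the problem for buildings. Sharp estimates for a distinguished walk in type $\tilde A_r$ were obtained in [AST]. To my knowledge, the only previous proof of the theorem is that of [RT]. It uses:

- Trojan's Green function asymptotics [T], derived from a uniform local limit theorem whose core is a combinatorial analysis of cancellations near the walls;
- asymptotics of the ground state spherical function;
- façades and the polyhedral compactification;
- a disintegration formula for harmonic measures, and the fact that big cells have full measure.

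### What is new

The proof below uses none of these. It has three new parts.

1. One stability lemma (Lemma 2) supplies the geometry of the combinatorial, Gromov and Furstenberg compactifications.
2. A ratio limit theorem (Proposition 8), proved from scratch, replaces [T]. A single argument covers $\zeta=\varrho$, $\zeta>\varrho$, periodic walks, and every way of approaching the walls.
3. In type $BC_r$, a positive operator cancels the exceptional poles of the inverse $c$-function. No Plancherel measure is needed in any type.

We quote only standard facts about buildings and the algebra of isotropic kernels, including Macdonald's formula. They are stated where they are used, and they also underlie [RT]. The papers [RT, T] contain further results, such as the constants in the asymptotics, which the theorem does not require and which we do not reprove.

Several ideas are borrowed. Exponential tilting is used as in Ney and Spitzer [NS], and saddle point integrals containing the Weyl denominator occur in [TZ, T]. Our truncations are a version of the combinatorial sectors of [CL] and the core sequences of [RT]. From [RT] we also take the idea of separating limit functions by comparing their leading and subleading growth along an opposite sector.

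## 2. The combinatorial and Gromov compactifications

Let $\mathfrak a$ be the Euclidean space of $\Phi$, with Weyl group $W$, simple roots $\alpha_i$, fundamental coweights $\varpi_i$, coweight lattice $P$ and closed dominant chamber $\mathfrak a^+$. Put $P^+=P\cap\mathfrak a^+$ and $\varpi=\sum_i\varpi_i$. Define $i^*$ by $-\varpi_i\in W\varpi_{i^*}$.

We identify $X$ with its geometric realization and use the complete apartment system. For any points $x,y$, the vector $\sigma(x,y)$ is the dominant $W$-conjugate of $y-x$, computed in a type-preserving chart of an apartment. Put $\sigma_i=\langle\sigma,\alpha_i\rangle$. Then $|\sigma|=d$ and $\sigma_i(y,x)=\sigma_{i^*}(x,y)$.

For $\omega\in\Omega$, let $S(x,\omega)$ be the closed sector based at $x$ in the class $\omega$. The Busemann cocycle is $h(x,y;\omega)=\sigma(x,z)-\sigma(y,z)$, for any $z\in S(x,\omega)\cap S(y,\omega)$.

For a vertex $x$, the simplex $D_x(y)$ is the smallest one containing an initial segment of the geodesic from $x$ to $y$, with $D_x(x)=\{x\}$. If $x$ is special, the simplices containing $x$ form a finite thick spherical building of type $W$, the *link* of $x$. An edge at $x$ has *label* $i$ if its direction lies in $W\varpi_i$. The edges of $D_x(y)$ at $x$ are labelled by those $i$ with $\sigma_i(x,y)>0$. We write $D_x(\omega)$ for the *germ* of $S(x,\omega)$, the chamber at its tip.

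We use the following standard facts; see [AB] for background.

**(B1)** Any two chambers lie in an apartment. So do any chamber and some subsector of any given sector. In particular, if $v$ is special, every chamber containing $D_v(y)$ is the germ of a sector based at $v$ that contains $y$.

**(B2)** Two sectors based at a special vertex and having opposite germs lie in a common apartment. This is property (CO) of [Par]; see also [S].

**(B3)** If two chambers $c,c^-$ of a link are opposite, then all but one of the chambers on any given panel of $c$ are opposite $c^-$. Any two chambers of a link have a common opposite. (By thickness and the first assertion, one can take a chamber opposite the first and as far as possible from the second.)

**(B4)** Let $\delta$ be the Weyl distance between chambers. The number of chambers $e$ with $\delta(c,e)=w$ and $\delta(c',e)=w'$ depends only on $w$, $w'$ and $\delta(c,c')$ [P1, Corollary 3.9].

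Cutting geodesics into pieces contained in chambers and using (B1), we see that $\sigma$ is $1$-Lipschitz in each variable. On each such piece, $h$ is a $W$-conjugate of $\sigma$. Summing over the pieces gives, for every strictly dominant $\tau\in\mathfrak a$,
$$\langle h(x,y;\omega),\tau\rangle\le\langle\sigma(x,y),\tau\rangle,\quad\text{with equality if and only if } y\in S(x,\omega).\tag{1}$$

Say that a special vertex $v$ is **between** two points $x,y$ if $D_v(x)$ and $D_v(y)$ lie in opposite chambers of the link of $v$. By (B1) and (B2),
$$v\in S(x,\omega)\iff D_v(\omega)\text{ is opposite a chamber containing }D_v(x).\tag{2}$$

**Lemma 1.** *For a special vertex $v$ and a strictly dominant $\tau$, the following are equivalent:*

- (a) *$v$ is between $x$ and $y$;*
- (b) *$\sigma(x,y)=\sigma(x,v)+\sigma(v,y)$;*
- (c) *$\langle\sigma(x,y),\tau\rangle=\langle\sigma(x,v)+\sigma(v,y),\tau\rangle$;*
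- (d) *whenever $y\in S(x,\omega)$, we have $v\in S(x,\omega)$ and $y\in S(v,\omega)$.*

*Proof.* Facts (B1) and (B2) show that (a) implies (b), and (b) clearly implies (c). The cocycle identity for $h$ and (1) show that (c) implies (d). Under (d), the points $x,y$ lie in opposite sectors at $v$ in an apartment containing $S(x,\omega)$, which gives (a). ∎

Put $C_0=\max_i|\alpha_i|$.

**Lemma 2** (stability). *Let $v$ be between $p$ and $y$. Let $x$ be a point such that $\sigma_i(p,v)>C_0\,d(p,x)$ whenever $\sigma_i(v,y)>0$. Then $v$ is between $x$ and $y$. If $x$ is a vertex, then also $D_x(y)=D_x(v)$.*

*Proof.* Suppose $\sigma_i(v,y)>0$. The edge of $D_v(y)$ labelled $i$ is opposite the edge of $D_v(p)$ labelled $i^*$. As $z$ moves along the geodesic from $p$ to $x$, the coordinate $\sigma_{i^*}(v,z)$ stays positive.

In an apartment with origin $v$, the set where this coordinate is positive is the disjoint union of the open stars of the rays labelled $i^*$. The geodesic consists of finitely many closed pieces, each lying in an apartment with $v$. So the edge of $D_v(z)$ labelled $i^*$ does not change.

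Thus every edge of $D_v(y)$ at $v$ is opposite an edge of $D_v(x)$. In an apartment of the link containing both simplices, they therefore lie in opposite chambers.

By Lemma 1, $v$ and $y$ now lie in one sector based at $x$. The vectors $\sigma(x,v)$ and $\sigma(x,y)=\sigma(x,v)+\sigma(v,y)$ have the same vanishing coordinates. Hence $D_x(y)=D_x(v)$. ∎

Let $u,y\in V_s$, and choose a sector based at $u$ that contains $y$. By Lemma 1, the vertices between $u$ and $y$ are the special vertices $v$ of this sector with $\sigma_i(u,v)\le\sigma_i(u,y)$ for all $i$. For $k\in\mathbb N$, define the **truncation** $t^u_k(y)$ to be the one with
$$\sigma_i(u,t^u_k(y))=\min(\sigma_i(u,y),k)\qquad(1\le i\le r).$$
It is good if $u$ and $y$ are good.

**Proposition 3.** *Fix $u\in V_s$. A sequence $y_n\in V_s$ converges in the combinatorial compactification if and only if $t_k^u(y_n)$ is eventually constant for every $k$. If it converges to $\xi$, then:*

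- *for every $x$, the vector $\sigma(x,y_n)-\sigma(o,y_n)$ is eventually equal to a constant $b_\xi(x)$;*
- *there is a set $J=J(\xi)$ such that, for every $x$, the coordinate $\sigma_i(x,y_n)$ is eventually constant for $i\in J$ and tends to infinity for $i\notin J$.*

*Proof.* Whether $v$ is between $u$ and $y_n$ depends only on $D_v(y_n)$. Among the finitely many $v$ with all $\sigma_i(u,v)\le k$, the truncation is the one between $u$ and $y_n$ with the largest coordinates. So combinatorial convergence makes it eventually constant.

Conversely, given $x$, choose $k>C_0d(u,x)$ and put $v=t_k^u(y_n)$. Lemma 2 gives
$$\sigma(x,y_n)-\sigma(u,y_n)=\sigma(x,v)-\sigma(u,v),$$
and $D_x(y_n)=D_x(v)$ if $x$ is a vertex. If the truncations stabilize, so do these quantities. So does $\min(\sigma_i(u,y_n),k)$ for every $k$, which gives $J$. ∎

Write $D_x(\xi)$ and $t_k^u(\xi)$ for the eventual values. Interlacing sequences shows that all these data depend only on $\xi$, and that $t_k^u(\xi)\to\xi$. A convergent sequence is either eventually constant or tends to infinity.

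**Corollary 4.** *Let $\xi,\xi'$ lie in the combinatorial compactification of $V_s$.*

- (a) *For $x\in V_g$ and $\mu\in P^+$ there is $x_\mu\in V_g$ with $b_\xi(x_\mu)=b_\xi(x)+\mu$ and $b_{\xi'}(x_\mu)=b_{\xi'}(x)+\mu$.*
- (b) *Suppose that $\xi,\xi'$ are limits of good vertices, and that $\langle b_\xi,\tau\rangle=\langle b_{\xi'},\tau\rangle$ on $V_g$ for some strictly dominant $\tau$. Then $\xi=\xi'$.*
- (c) *Let $y_n\to\xi$ tend to infinity, and put $\lambda_n=\sigma(o,y_n)$. Then $y_n$ converges in the Gromov compactification if and only if $\lambda_n/|\lambda_n|$ has a limit $\theta$. The Gromov limit is then $\langle\theta,b_\xi\rangle$.*

*Proof.* (a) By (B3), there is a sector at $x$ whose germ is opposite both a chamber containing $D_x(\xi)$ and a chamber containing $D_x(\xi')$. Take its vertex $x_\mu$ with $\sigma(x_\mu,x)=\mu$ and apply Lemma 1.

(b) Let $y_n\to\xi$. By Lemma 1(c), a good vertex $v$ is eventually between $o$ and $y_n$ exactly when $\langle b_\xi(v)+\sigma(o,v),\tau\rangle=0$. These vertices determine the truncations $t_k^o(\xi)$, since the truncations are good.

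(c) For large $n$,
$$d(x,y_n)-d(o,y_n)=|\lambda_n+b_\xi(x)|-|\lambda_n|=\big\langle\lambda_n/|\lambda_n|,\,b_\xi(x)\big\rangle+o(1).$$
By (a), the values of $b_\xi$ on $V_g$ span $\mathfrak a$. ∎

## 3. The Furstenberg compactification

For $y,v\in V_s$, the shadow $\Omega(y,v)=\{\omega:v\in S(y,\omega)\}$ is open and closed in $\Omega$. The shadows of the vertices of the sphere $V_k(y)=\{v:\sigma(y,v)=k\varpi\}$ partition $\Omega$, and these partitions generate the topology. The harmonic measure $\nu_y$ is the probability measure giving equal mass to the parts of each partition [P2, §3].

**Lemma 5.** *Let $x$ be a special vertex of a chamber $c$, and let $y\in V_s$. The law of $\delta(c,D_x(\omega))$ under $\nu_y$ depends only on the type of $x$ and on the distances from $y$ to the vertices of $c$, listed by type.*

*Proof.* These distances determine the position of $y$ in an apartment containing $c$ and $y$. Hence they determine the type of $y$ and $\delta(c,c')$, where $c'$ is the chamber at $y$ nearest to $c$.

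By (B4), they then determine the number of $v\in V_k(y)$ in any given position relative to $c$. Indeed, count the chambers containing such a $v$, and divide by the number of chambers at a vertex of that type.

Under $\nu_y$, the vertex $v\in V_k(y)\cap S(y,\omega)$ is uniformly distributed. For each $\omega$, it lies in the interior of $S(x,\omega)$ when $k$ is large, and then $D_x(v)=D_x(\omega)$. Let $k\to\infty$. ∎

**Lemma 6.** *There is $\varepsilon>0$ such that, for all $x,y\in V_s$ and all $k$, the sector $S(x,\omega)$ comes within distance $k|\varpi|$ of $y$ with $\nu_y$-probability at least $1-(1-\varepsilon)^k$.*

*Proof.* Let $v_j$ be the vertex of $V_j(y)\cap S(y,\omega)$. It determines $v_0,\dots,v_{j-1}$. Given $v_j=v$, use (B3) to choose $v'\in V_1(v)$ such that $v$ is between $y$ and $v'$ and also between $x$ and $v'$. The conditional probability that $v_{j+1}=v'$ is
$$|V_j(y)|/|V_{j+1}(y)|\ \ge\ \varepsilon:=1/\max_z|V_1(z)|.$$
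On this event $D_v(\omega)=D_v(v')$, so $v\in S(x,\omega)$ by (2). Apply this for $j=0,\dots,k-1$. ∎

**Proposition 7.** *The combinatorial and Furstenberg compactifications of $V_s$ are isomorphic. Hence so are those of $V_g$.*

*Proof.* Let $y_n\to\xi$ combinatorially, and put $J=J(\xi)$. Call $u\in V_s$ *central* for $\xi$ if eventually $\sigma_j(u,y_n)=0$ for all $j\in J$. For every $x\in V_s$, the vertex $t_k^x(\xi)$ is central when $k$ is large. Fix a central $u$, and let $\nu$ be a cluster point of $(\nu_{y_n})$.

*Step 1: $\nu$ is carried by $\Omega_\xi=\bigcap_l\Omega(u,t_l^u(\xi))$.* The vertex $v=t_l^u(\xi)$ is eventually between $y_n$ and $u$. By centrality, $\sigma_i(y_n,v)\to\infty$ whenever $\sigma_i(v,u)>0$. Fix $k$. For large $n$, Lemma 2 shows that $v$ is between $u$ and every point within distance $k|\varpi|$ of $y_n$. Lemmas 6 and 1(d) then give $\nu_{y_n}(\Omega(u,v))\ge1-(1-\varepsilon)^k$. Hence $\nu(\Omega(u,v))=1$.

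*Step 2: convergence.* Fix $k\ge1$, and consider the vertices $x\in V_k(u)$ whose shadows meet $\Omega_\xi$. By (2), the shadow $\Omega(u,x)$ is the event that $D_x(\omega)$ is opposite the chamber $c=D_x(u)$.

Take $v=t_l^u(\xi)$ with $l$ large. By Lemma 2, for every vertex $p$ of $c$ and large $n$,
$$d(p,y_n)=|\sigma(p,v)+\sigma(v,y_n)|.$$
Now $c$ and $v$ lie in a common sector based at $u$, in positions that do not depend on $x$. So these distances, listed by type, do not depend on $x$. By Lemma 5, the shadows under consideration all have the same $\nu$-mass. The other shadows in the partition have mass zero by Step 1. This determines $\nu$, so $\nu_{y_n}\to\nu$.

*Step 3: $\nu$ determines $\xi$.* If $u$ is central, then
$$\text{under }\nu,\ D_u(\omega)\text{ is uniform on the chambers containing }D_u(\xi).\tag{3}$$
Indeed, $D_u(\xi)=D_u(t_1^u(\xi))$, so these chambers carry all the mass by Step 1. They have equal masses by (B1) and Lemma 5.

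For $x\in V_s$, put $m(x)=\max_c\nu\{D_x(\omega)=c\}$. Suppose $x$ is not central, and take a central $u=t_k^x(\xi)$. We claim that $m(x)\ge2m(u)$.

There is $j\in J$ with $\sigma_j(x,u)>0$. Choose opposite chambers $c\supset D_u(\xi)$ and $c^-\supset D_u(x)$ at $u$. Let $F$ be the panel of $c$ spanned by its edges at $u$ with labels other than $j$. It contains $D_u(\xi)$. By thickness and (B3), a second chamber $c'\supset F$ is opposite $c^-$.

Let $p$ lie in the relative interior of $F$. Then $\sigma(x,p)=\sigma(x,u)+\sigma(u,p)$ is strictly dominant. If $D_u(\omega)\in\{c,c'\}$, then $p\in S(u,\omega)\subset S(x,\omega)$ by (2), and so $D_x(\omega)=D_x(p)$. With (3), this proves the claim.

By (3), $m$ takes finitely many values on central vertices. So $m$ attains its minimum, and only at central vertices.

Suppose that $\xi'$ gives the same measure $\nu$. A minimizer $u$ of $m$ is central for both points. By (3), $D_u(\xi)=D_u(\xi')$, and comparing labels gives $J(\xi)=J(\xi')$. Thus $t_k^u(\xi)$ and $t_k^u(\xi')$ are at the same vector distance from $u$. Their shadows both have full measure, so they meet, and the two vertices coincide. Hence $\xi=\xi'$. ∎

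## 4. A ratio limit theorem

This section does not involve the building. Write $e^\mu$ for the function $z\mapsto e^{\langle z,\mu\rangle}$ on $\mathfrak a\otimes\mathbb C$, with the pairing extended bilinearly. An *exponential polynomial* is a finite real linear combination of such functions.

Let $R$ be the set of positive indivisible roots, and put
$$\Delta=\prod_{\alpha\in R}\big(e^{\alpha^\vee/2}-e^{-\alpha^\vee/2}\big)=e^\varpi\prod_{\alpha\in R}\big(1-e^{-\alpha^\vee}\big).$$
For $J\subset\{1,\dots,r\}$, let $\pi_J$ be the product of the linear forms $\langle\cdot,\alpha\rangle$ over the $\alpha\in R$ in the span of $\{\alpha_j:j\in J\}$.

Fix exponential polynomials $\kappa,Q,N$ and a number $Z$ such that:

- $\kappa$ is $W$-invariant with nonnegative coefficients, its exponents generate $P$ as a semigroup, and $Z\ge\kappa(0)$;
- $Q$ has exponents in $P$ and no zeros on $\mathfrak a^++i\mathfrak a$;
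- $N\neq0$ has nonnegative coefficients, and its exponents lie in a coset $\Lambda$ of $P$.

Let $\mathbb T=\mathfrak a/2\pi P^*$, where $P^*$ is the dual lattice, with Haar probability measure $d\varphi$. For $\lambda\in\Lambda$, put
$$\Gamma(\lambda)=\int_0^\infty\!\!\int_{\mathbb T}\Big(e^{t(\kappa-Z)}\,e^{-\lambda}\,\frac{N\Delta}{Q}\Big)(z+i\varphi)\,d\varphi\,dt.$$
By Cauchy's theorem, the inner integral does not depend on $z\in\mathfrak a^+$.

On $\mathfrak a$, the function $\kappa$ has positive definite Hessian, tends to infinity, and has its minimum at $0$. So if $Z>\kappa(0)$, the condition $\nabla\kappa(s_\theta)\in\mathbb R_{>0}\theta$ defines a bijection $\theta\mapsto s_\theta$ from the unit sphere onto $\{\kappa=Z\}$.

For a root $\alpha$, the function $\langle\nabla\kappa,\alpha\rangle$ vanishes on $\alpha^\perp$ and has positive derivative in the direction $\alpha$. Therefore
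$$\langle\nabla\kappa(z),\alpha\rangle/\langle z,\alpha\rangle\ \text{ extends to a positive continuous function on }\mathfrak a.\tag{4}$$

**Proposition 8.** *Let $\lambda_n\in\Lambda\cap\mathfrak a^+$ tend to infinity. Suppose that $\langle\lambda_n,\alpha_i\rangle$ is constant for $i\in J$ and tends to infinity for $i\notin J$. If $Z=\kappa(0)$, put $s=0$. If $Z>\kappa(0)$, assume that $\lambda_n/|\lambda_n|\to\theta$ and put $s=s_\theta$.*

*Let $W_s$ be the stabilizer of $s$, and define*
$$M=\sum_\gamma M_\gamma e^\gamma=N\prod_{w\in W_s\setminus\{1\}}w(Q),\qquad \Pi(\lambda)=\frac1{M(s)}\sum_\gamma M_\gamma e^{\langle s,\gamma\rangle}\pi_J(\lambda-\gamma).\tag{5}$$
*Then there are constants $C_n\ne0$ such that, for every $\mu\in P$, the integral $\Gamma(\lambda_n+\mu)$ converges for large $n$ and*
$$\Gamma(\lambda_n+\mu)/C_n\longrightarrow e^{-\langle s,\mu\rangle}\,\Pi(\lambda_1+\mu).$$

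Note that the top-degree homogeneous part of the polynomial $\Pi$ is $\pi_J$.

*Proof.* By (4), $s$ is dominant and orthogonal to $\alpha_j$ for $j\in J$. In particular, $M(s)=N(s)Q(s)^{|W_s|-1}\neq0$. Let $\pi_s$ be the product of the forms $\langle\cdot,\alpha\rangle$ over the $\alpha\in R$ orthogonal to $s$. It is divisible by $\pi_J$. Put $v=\nabla\kappa(s)$ and $\ell=r/2+\deg\pi_s$.

*Step 1: an anti-invariant integrand.* We have $N\Delta/Q=Mg$, where
$$g=\Delta\Big/\prod_{w\in W_s}w(Q).$$
The function $g$ is $W_s$-anti-invariant. Its denominator is periodic and has no zeros on $s+i\mathfrak a$. So $g$ is holomorphic near $\mathcal B+i\mathfrak a$, for some closed ball $\mathcal B\subset\mathfrak a$ centred at $s$. Moreover, $g/\pi_s$ is holomorphic and nonzero at $s$.

For $x\in P$ and any $z\in\mathcal B$, put
$$u_t(x)=\int_{\mathbb T}\big(e^{t(\kappa-Z)}e^{-x}g\big)(z+i\varphi)\,d\varphi,\qquad U(x)=\int_0^\infty u_t(x)\,dt.$$
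Then $\Gamma(\lambda)=\sum_\gamma M_\gamma U(\lambda-\gamma)$ whenever the integrals on the right converge. For $x\in\mathfrak a$, let
$$\Psi(t,x)=\min_{z\in\mathcal B}\big[t(\kappa(z)-Z)-\langle z,x\rangle\big].$$
Choosing $z$ to be the minimizer gives $|u_t(x)|\le Ce^{\Psi(t,x)}$. When $x/t$ is close to $v$, the minimizer is the solution of $\nabla\kappa(z)=x/t$, and it is close to $s$.

*Step 2: the saddle point.* We claim that there is a constant $a\ne0$ such that
$$u_t(x)=(a+o(1))\,t^{-\ell}\,\pi_s(x)\,e^{\Psi(t,x)}\qquad(t\to\infty,\ x/t\to v,\ x\in P).\tag{6}$$
If $\pi_s(x)=0$, both sides vanish by anti-invariance. Otherwise $|\pi_s(x)|\ge1$, since $\pi_s(x)$ is an integer.

For small $\varepsilon>0$ and **complex** $z$ with $|z-s|<\varepsilon$, consider
$$I_t(z)=t^{r/2}\int_{|\varphi|\le\varepsilon}\exp\Big(t\big[\kappa(z+i\varphi)-\kappa(z)-i\langle\nabla\kappa(z),\varphi\rangle\big]\Big)\,g(z+i\varphi)\,d\varphi.$$
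By Taylor's formula, the real part of the bracket is at most $-c|\varphi|^2$ for some $c>0$. Replace $\varphi$ by $\varphi/\sqrt t$. Dominated convergence shows that the holomorphic functions $I_t$ converge boundedly, hence locally uniformly, to
$$I(z)=g(z)\int_{\mathfrak a}e^{-\kappa''(z)(\varphi,\varphi)/2}\,d\varphi.$$

Each $I_t$ is $W_s$-anti-invariant, so it vanishes on every hyperplane on which $\pi_s$ vanishes. Hence $I_t/\pi_s$ is holomorphic. Division by a linear form preserves locally uniform convergence, by the maximum principle on small discs transverse to its kernel. Therefore
$$I_t/\pi_s\to I/\pi_s\quad\text{uniformly near }s,\qquad\text{and}\qquad (I/\pi_s)(s)\ne0.$$

Now let $z$ be the real minimizer. The exponents of $\kappa$ generate $P$, so $\operatorname{Re}\kappa(z+i\varphi)\le\kappa(z)-c'$ outside the $\varepsilon$-ball of $\mathbb T$, for some $c'>0$. Thus
$$u_t(x)=e^{\Psi(t,x)}\big(t^{-r/2}I_t(z)+O(e^{-c't})\big).$$
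By (4), $\pi_s(z)/\pi_s(x/t)$ tends to a positive constant. The exponential error is negligible because $|\pi_s(x)|\ge1$. This proves (6).

*Step 3: integration in time.* Put
$$c_n=\int_1^\infty t^{-\ell}e^{\Psi(t,\lambda_n)}\,dt,\qquad T_n=\{t>0:|\lambda_n-tv|<\delta t\},$$
where $\delta>0$ is small.

For $t\notin T_n$, test the minimum defining $\Psi$ at $z=s+\varepsilon'(\lambda_n-tv)/|\lambda_n-tv|$. Since $\kappa(s)=Z$, taking $\varepsilon'$ small in terms of $\delta$ gives
$$\Psi(t,\lambda_n)+\langle s,\lambda_n\rangle\le-\varepsilon'|\lambda_n-tv|+C\varepsilon'^2t\le-c_\delta(t+|\lambda_n|),\tag{7}$$
with $c_\delta>0$. It follows that $c_n<\infty$. Indeed, if $v\ne0$ then $T_n$ is bounded, and if $v=0$ then $\Psi\le0$ and $\ell\ge3/2$.

For a lower bound, let $t_n=|\lambda_n|/|v|$ if $v\ne0$, and $t_n=|\lambda_n|^2$ if $v=0$. For $t\in[t_n,t_n+1]$ we have $\lambda_n/t\to v$, so the minimizer $z$ tends to $s$. By convexity of $\kappa$,
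$$\Psi(t,\lambda_n)+\langle s,\lambda_n\rangle\ge-\langle z-s,\lambda_n-tv\rangle=o(|\lambda_n|).$$
Hence $c_n\ge e^{-\langle s,\lambda_n\rangle-o(|\lambda_n|)}$.

Fix a vector $\mu'$ with $\lambda_n+\mu'\in P$. The difference $\Psi(t,\lambda_n+\mu')-\Psi(t,\lambda_n)$ lies between $-\langle z,\mu'\rangle$ and $-\langle z',\mu'\rangle$, where $z,z'$ are the two minimizers. In particular it is bounded. By (7) and the lower bound, the times outside $T_n$ contribute $o(c_n)$ both to $c_n$ and to $U(\lambda_n+\mu')$.

On $T_n$ we have $t\ge|\lambda_n|/(|v|+\delta)$. There, both $z$ and $z'$ are as close to $s$ as we wish, provided $\delta$ is small and $n$ is large. Integrate (6) over $T_n$, let $n\to\infty$, and then let $\delta\to0$. We obtain
$$U(\lambda_n+\mu')=(a+o(1))\,c_n\,e^{-\langle s,\mu'\rangle}\,\pi_s(\lambda_n+\mu').$$
Here again, either both sides vanish or $|\pi_s(\lambda_n+\mu')|\ge1$.

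*Step 4: conclusion.* Each linear factor of the polynomial $\pi_s/\pi_J$ tends to infinity along $\lambda_n$. Hence
$$\pi_s(\lambda_n+\mu')\big/(\pi_s/\pi_J)(\lambda_n)\longrightarrow\pi_J(\lambda_1+\mu').$$
Take $\mu'=\mu-\gamma$, multiply by $M_\gamma$, and sum over the finitely many $\gamma$. The proposition follows, with $C_n=aM(s)\,c_n\,(\pi_s/\pi_J)(\lambda_n)$ for large $n$. ∎

## 5. Proof of part (i)

### Macdonald's formula and its inversion

For $\alpha\in R$ with $2\alpha\notin\Phi$, let $q_\alpha$ be the parameter of the walls orthogonal to $\alpha$, and put
$$\mathbf c_\alpha=\frac{1-q_\alpha^{-1}e^{-\alpha^\vee}}{1-e^{-\alpha^\vee}}.$$

In type $BC_r$, use an orthonormal basis $\mathbf e_1,\dots,\mathbf e_r$ with $P=\mathbb Z^r$, $\alpha_i=\mathbf e_i-\mathbf e_{i+1}$ for $i<r$, and $\alpha_r=\mathbf e_r$. The roots $\mathbf e_j\pm\mathbf e_l$ have a common parameter $q$. For the remaining roots $\alpha=\mathbf e_j$ of $R$, put $q_\alpha=q_0q_r$ and
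$$\mathbf c_\alpha=\frac{\big(1-(q_0q_r)^{-1/2}e^{-\mathbf e_j}\big)\big(1+\beta e^{-\mathbf e_j}\big)}{1-e^{-2\mathbf e_j}},\qquad\beta=\sqrt{q_0/q_r}.$$

In all types, let $\mathbf c=\prod_{\alpha\in R}\mathbf c_\alpha$ and $\eta=\frac12\sum_{\alpha\in R}(\log q_\alpha)\alpha$. The vector $\eta$ is strictly dominant. For an isotropic finite range kernel $k$ on $V_g$, define
$$\hat k(z)=\sum_yk(x,y)\,e^{\langle z+\eta,\,h(x,y;\omega)\rangle}.$$

We quote the following classical facts, due to Macdonald [M] for $p$-adic groups and to Parkinson [P1], [P2, §§3, 5, 6] for all regular affine buildings.

- The isotropic finite range kernels form a commutative algebra.
- The transform $\hat k$ does not depend on $x$ or $\omega$, is $W$-invariant, and is multiplicative in $k$.
- The indicator kernel $1_\mu$ of $\{\sigma=\mu\}$ has transform proportional to $\sum_{w\in W}w(\mathbf c\,e^\mu)$.
- If $k\ge0$, its spectral radius on $\ell^2(V_g)$ is $\hat k(0)$.

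Expand $1/\mathbf c$ as a formal power series in the $e^{-\gamma}$, where $\gamma$ runs over the positive coroots. Let $[e^\lambda]$ denote extraction of a coefficient. We include the short proof of the following form of the classical inversion formula.

**Lemma 9.** *If $\sigma(x,y)=\lambda$, then $e^{\langle\eta,\lambda\rangle}k(x,y)=[e^\lambda]\,(\hat k/\mathbf c)$.*

*Proof.* We may assume $k=1_\mu$. The quotient $w(\mathbf c)/\mathbf c$ is the product of the functions $\mathbf c_\alpha(-z)/\mathbf c_\alpha(z)$ over the $\alpha\in R$ with $w^{-1}\alpha<0$. Each factor is a power series in $e^{-\alpha^\vee/2}$. So every exponent of $\hat k/\mathbf c$ has the form $w\mu-\gamma$, where $\gamma$ is a nonnegative combination of such roots.

If $w\mu-\gamma=\lambda$ is dominant, then $|\gamma|^2=\langle\mu,w^{-1}\gamma\rangle-\langle\lambda,\gamma\rangle\le0$, and hence $\lambda=\mu$.

Finally, by (1), $\hat k$ equals $e^{\langle\eta,\mu\rangle}e^\mu$ plus terms whose exponents have smaller scalar product with $\eta$. Since $1/\mathbf c$ has constant term $1$, the coefficient of $e^\mu$ in $\hat k/\mathbf c$ is $e^{\langle\eta,\mu\rangle}$. ∎

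### Removing the exceptional poles

In the reduced case, $\mathbf c=Q/\Delta$. In type $BC_r$,
$$\mathbf c=e^{-\varpi_r/2}L_\beta\,Q/\Delta,\qquad L_\beta=\prod_j\big(e^{\mathbf e_j/2}+\beta e^{-\mathbf e_j/2}\big).$$
In both cases, $Q$ is $e^\varpi$ times a product of factors $1-ae^{-\gamma}$, with $0<a<1$ and $\gamma$ a positive coroot. So $Q$ has no zeros on $\mathfrak a^++i\mathfrak a$, and the series for $1/Q$ converges absolutely there. The factor $L_\beta$ does have zeros there when $\beta>1$, so we cancel it.

**Lemma 10.** *There is an isotropic finite range kernel $B\ge0$ on $V_g$ with $B(x,x)\ge1$ such that $\hat B/\mathbf c=N\Delta/Q$, where $N\ne0$ is an exponential polynomial with nonnegative coefficients.*

*Proof.* In the reduced case, take $B=\mathrm{Id}$ and $N=1$.

In type $BC_r$, let $E$ be the adjacency kernel of the bipartite graph on $V_g\sqcup V'$. Fix $x\in V_s$ and $\omega\in\Omega$. By (B1), each neighbour $x'$ of $x$ lies in an apartment with $S(x,\omega)$. Its position there is $\gamma=h(x,x';\omega)\in\{\pm\frac12\}^r$.

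The number $n_\gamma$ of neighbours in position $\gamma$ is the size of a Schubert cell in the link. It is the product of the parameters of the walls through $x$ orthogonal to those $\alpha\in R$ with $\langle\alpha,\gamma\rangle<0$. For each $j$ with $\gamma_j<0$, these roots are $\mathbf e_j$ and exactly one of $\mathbf e_j\pm\mathbf e_l$ for each $l>j$. Thus
$$n_\gamma=\prod_{j:\,\gamma_j<0}q^{r-j}q_x,$$
where $q_x=q_r$ for $x\in V_g$ and $q_x=q_0$ for $x\in V'$. Since $e^{\langle\eta,\mathbf e_j\rangle}=q^{r-j}\sqrt{q_0q_r}$, we get
$$\sum_\gamma n_\gamma e^{\langle\eta,\gamma\rangle}e^\gamma\ \text{ is a positive multiple of }\ \begin{cases}L_{1/\beta}&\text{if }x\in V_g,\\ L_\beta&\text{if }x\in V'.\end{cases}\tag{8}$$

Choosing $\omega$ with $y\in S(x,\omega)$, we also see that, for any kernel $k$ depending only on $\sigma$,
$$(Ek)(x,y)=\sum_\gamma n_\gamma\,k\big((\sigma(x,y)-\gamma)^+\big),\tag{9}$$
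where $\mu^+$ denotes the dominant conjugate of $\mu$.

Take $B=E^2$. By (9) it is isotropic on $V_g$. By (8) and the cocycle identity, $\hat B$ is a positive multiple of $L_\beta L_{1/\beta}$. So $N$ is a positive multiple of $e^{\varpi_r/2}L_{1/\beta}$. ∎

Now let $A$ be as in (i), and write $G=G_\zeta$ and $K=K_\zeta$. Let $\mathcal H$ be the cone of functions $f\ge0$ with $Af=\zeta f$.

**Lemma 11.** *$B$ is injective on $\mathcal H$.*

*Proof.* For $f\in\mathcal H$ we have $A^k(x,x')f(x')\le\zeta^kf(x)$. By irreducibility and isotropy, there is a constant $C$ with $f\le Bf\le Cf$ for all $f\in\mathcal H$. Since $B$ commutes with $A$, the operator $T=\mathrm{Id}-B/C$ preserves $\mathcal H$, and $T^kf\le(1-1/C)^kf$. Hence $f=C^{-1}\sum_{k\ge0}T^kBf$. ∎

### Convergence of Martin kernels

Put $\kappa=\hat A$ and $Z=\zeta$, so that $\kappa(0)=\varrho$. The exponents of $\kappa$ generate $P$ as a semigroup, because the walk is irreducible and $h(o,\cdot\,;\omega)$ maps $V_g$ onto $P$.

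Apply Lemma 9 to the nonnegative kernels $BA^k$, and use $\zeta^{-k}=\zeta\int_0^\infty e^{-t\zeta}\,t^k/k!\,dt$. Summing over $k$ gives
$$(BG)(x,y)=\zeta\,e^{-\langle\eta,\sigma(x,y)\rangle}\,\Gamma(\sigma(x,y)).\tag{10}$$
In particular, Proposition 8 and irreducibility show that $G$ is finite, including when $\zeta=\varrho$.

Let $Y$ be the combinatorial compactification if $\zeta=\varrho$, and its join with the Gromov compactification if $\zeta>\varrho$. By Proposition 7, it suffices to identify $Y$ with the Martin compactification.

Let $y_n$ tend to infinity and converge in $Y$, with combinatorial limit $\xi$. Discard finitely many terms. By Proposition 3 and Corollary 4(c), the sequence $\lambda_n=\sigma(o,y_n)$ then satisfies the hypotheses of Proposition 8, and the limit in $Y$ is determined by $(\xi,s)$.

Since eventually $\sigma(x,y_n)=\lambda_n+b_\xi(x)$, formula (10) shows that suitable multiples of $(BG)(\cdot,y_n)$ converge pointwise to
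$$F(x)=e^{-\langle\eta+s,\,b_\xi(x)\rangle}\,\Pi(\lambda_1+b_\xi(x)),\qquad x\in V_g.\tag{11}$$
By Corollary 4(a), $F$ is not identically zero.

Any cluster point $f$ of $K(\cdot,y_n)$ lies in $\mathcal H$, because $A$ has finite range. It satisfies $f(o)=1$, and $Bf$ is a nonzero multiple of $F$. By Lemma 11, there is only one such $f$. Hence $K(\cdot,y_n)$ converges.

### Separation of limits

The function $K(\cdot,y)$ fails the equation $Af=\zeta f$ exactly at $y$. So vertices are distinguished from each other and from limits at infinity.

Suppose that two sequences as above have the same Martin limit, and mark the data of the second with primes. Then $F=aF'$ for a constant $a\neq0$. Evaluate this identity at the vertices $x_\mu$ of Corollary 4(a). For all $x\in V_g$ and $\mu\in P^+$,
$$e^{-\langle\eta+s,\,b_\xi(x)+\mu\rangle}\,\Pi(\lambda_1+b_\xi(x)+\mu)=a\,e^{-\langle\eta+s',\,b_{\xi'}(x)+\mu\rangle}\,\Pi'(\lambda'_1+b_{\xi'}(x)+\mu).$$

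Along a strictly dominant ray of values of $\mu$, both polynomials are nonzero, since their top-degree parts are $\pi_J$ and $\pi_{J'}$. Comparing exponential rates along all such rays gives $s=s'$.

The identity is therefore an identity of polynomials in $\mu$. Its top-degree part is
$$e^{-\langle\eta+s,\,b_\xi(x)\rangle}\,\pi_J=a\,e^{-\langle\eta+s,\,b_{\xi'}(x)\rangle}\,\pi_{J'}.$$
Taking $x=o$ gives $J=J'$ and $a=1$. Consequently
$$\langle\eta+s,b_\xi\rangle=\langle\eta+s,b_{\xi'}\rangle\ \text{ on }V_g,\qquad \Pi(\lambda_1+\cdot)=\Pi'(\lambda'_1+\cdot).\tag{12}$$
Since $\eta+s$ is strictly dominant, Corollary 4(b) gives $\xi=\xi'$. So the two sequences have the same limit in $Y$. This proves (i). ∎

## 6. Proof of part (ii)

Let $A$ be the simple random walk on the graph with adjacency kernel $E$. This graph is connected, because adjacent chambers share a special vertex.

Relabelling the types exchanges $V_g$ with $V'$ and $q_0$ with $q_r$. It leaves $\sigma$, $h$, $\eta$ and $Q$ unchanged. So Lemma 9 holds on $V'$ with
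$$\mathbf c'=e^{-\varpi_r/2}L_{1/\beta}\,Q/\Delta$$
in place of $\mathbf c$. We also need a version for vertices of different types. Let $\hat E$ be the sum in (8) for $x\in V_g$.

**Lemma 12.** *Let $k$ be an isotropic finite range kernel on $V'$. If $x\in V_g$, $y\in V'$ and $\lambda=\sigma(x,y)$, then*
$$e^{\langle\eta,\lambda\rangle}(Ek)(x,y)=[e^\lambda]\,(\hat E\,\hat k/\mathbf c').$$

*Proof.* By Lemma 9, we can extend $k$ from $P^+$ to $P$ by $k(\mu)=e^{-\langle\eta,\mu\rangle}[e^\mu]\,(\hat k/\mathbf c')$. By (9), it suffices to show that $k((\lambda-\gamma)^+)=k(\lambda-\gamma)$ for $\gamma\in\{\pm\frac12\}^r$.

The coordinates of $\lambda-\gamma$ in the basis $(\mathbf e_j)$ are nonnegative integers, and any two that are out of order differ by exactly $1$. Sorting them by adjacent transpositions, we only need to prove that
$$k(\mu)=k(\mu+\alpha)\quad\text{when }\alpha=\alpha_i,\ i<r,\ \langle\mu,\alpha\rangle=-1.$$

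The reflection in $\alpha$ permutes $R\setminus\{\alpha\}$. Hence
$$(1-q^{-1}e^{-\alpha})\,\hat k/\mathbf c'=(1-e^{-\alpha})H,$$
where the series $H$ is invariant under this reflection. The reflection exchanges $\mu$ and $\mu+\alpha$, so the coefficient of $e^\mu$ on the right is zero. Since $e^{\langle\eta,\alpha\rangle}=q$, the coefficient on the left is $e^{\langle\eta,\mu\rangle}\big(k(\mu)-k(\mu+\alpha)\big)$. ∎

On $V_s$, the operator $A^2$ is a constant multiple of $B=E^2$. By (8), its restrictions to $V_g$ and $V'$ have the same transform $\kappa$, and $\kappa(0)=\varrho^2$. Put $Z=\zeta^2$.

Let $x\in V_g$. Only even powers of $A$ contribute to $G(x,y)$ when $y\in V_g$, and only odd powers when $y\in V'$. Lemmas 9 and 12 therefore give (10) in both cases, up to a positive constant. For $y\in V'$, the polynomial $N$ is replaced by $L_\beta N$, because $\hat E\hat B/\mathbf c'$ is a positive multiple of $L_\beta N\Delta/Q$.

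By (5), this replaces $\Pi$ by
$$\widetilde\Pi=\sum_\gamma p_\gamma\,\Pi(\cdot-\gamma),\qquad p_\gamma=\frac{e^{\langle s,\gamma\rangle}\,[e^\gamma]L_\beta}{L_\beta(s)}.$$
Here $p$ is a probability distribution with full support on $\{\pm\frac12\}^r$. We claim that
$$\widetilde\Pi=\Pi\quad\text{if }r\notin J.\tag{13}$$
In that case, the reflections in $\alpha_j$ for $j\in J$ permute coordinates and fix $s$, so they preserve $p$. The polynomial $\sum_\gamma p_\gamma\pi_J(\cdot-\gamma)$ is then anti-invariant under them, hence divisible by $\pi_J$. Its top-degree part is $\pi_J$, so it equals $\pi_J$. Since $\Pi$ is a linear combination of translates of $\pi_J$, this proves (13).

*Convergence.* Define $Y$ as before, now for $V_s$, and let $y_n$ tend to infinity and converge in $Y$. If both types occur infinitely often, then $\sigma_r(o,y_n)$ is not eventually constant, so $r\notin J$. By (13), the two subsequences then give the same function (11).

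In all cases, therefore, every cluster point $f$ of $K(\cdot,y_n)$ has $Bf$ proportional on $V_g$ to one fixed nonzero function. Now $Bf$ is a positive multiple of $f$, and the equation $Af=\zeta f$ determines $f$ on $V'$ from its values on $V_g$. Hence $K(\cdot,y_n)$ converges.

*Separation.* Vertices are separated as before. Suppose that two sequences tending to infinity converge in $Y$ and have the same Martin limit. After passing to subsequences and relabelling types if necessary, we may assume that the first lies in $V_g$ and that the second lies in a single class.

If the second also lies in $V_g$, the argument of Section 5 applies unchanged. Suppose it lies in $V'$. The same argument still gives $s=s'$, $J=J'$ and (12), with $\Pi'=\widetilde\Pi$.

Assume that $r\in J$. In the second identity of (12), compare the terms of degree $\deg\pi_J-1$. They show that the derivative of $\pi_J$ in the direction
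$$v=\lambda_1-\lambda_1'+\sum_\gamma p_\gamma\gamma$$
vanishes identically. Evaluating this derivative at a generic point of $\alpha_r^\perp$ gives $\langle v,\alpha_r\rangle=0$. But $\langle\lambda_1-\lambda'_1,\alpha_r\rangle\in\frac12+\mathbb Z$, while $\big|\sum_\gamma p_\gamma\gamma_r\big|<\frac12$. This is a contradiction.

So $r\notin J$. Then $\sigma_r(o,t_k^o(\xi'))=k$, so the truncations of $\xi'$ are good, and $\xi'$ is a limit of good vertices. Corollary 4(b) and (12) give $\xi=\xi'$. Together with Proposition 7, this proves (ii). ∎
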